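\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{qu}[te]{Question}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\title{Hyperbolicity and cubulability are detected by a single existential quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a finitely generated group $G$ and a hyperbolic group $\Gamma$, possibly with torsion, satisfy the same sentences $\forall x_1\ldots\forall x_m\exists y\ \varphi$ with $\varphi$ quantifier-free. We prove that $G$ is hyperbolic, and that it is cubulable if $\Gamma$ is. This is optimal: the existential quantifier cannot be removed, and $m$ cannot be bounded. If $\Gamma$ has $d$ generators and $d$ existential quantifiers are allowed, it is enough to assume that the sentences true in $\Gamma$ are true in $G$.
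\end{abstract}
\maketitle

\section{Introduction}

The solution of Tarski's problem on free groups, by Sela \cite{Sel06} and by Kharlampovich and Myasnikov \cite{KM06}, revealed that the first-order theory of a group can reflect its geometry. A notable instance is the theorem below. It is due to Sela \cite{Sel09} for torsion-free groups and to André \cite{And20} in general. We write $\Th_{\forall\exists}(G)$ for the set of sentences true in $G$ of the form
\begin{equation}\label{forme}
\forall x_1\ldots\forall x_m\,\exists y_1\ldots\exists y_n\ \varphi(x_1,\ldots,x_m,y_1,\ldots,y_n),\qquad \varphi\text{ quantifier-free}.
\end{equation}

\begin{te}[Sela, André]\label{andre}
Let $\Gamma$ be a hyperbolic group. Every finitely generated group $G$ with $\Th_{\forall\exists}(G)=\Th_{\forall\exists}(\Gamma)$ is hyperbolic.
\end{te}

The sentences used in André's proof assert the existence of a homomorphism, together with conjugating elements indexed by the vertices of a JSJ splitting. The number of existential quantifiers therefore grows with the complexity of $G$. On the other hand, universal sentences alone do not distinguish the free group $F_2$ from $F_2\ast\Z^2$. One may ask where hyperbolicity becomes visible between these two extremes. We show that this happens at the first step. Let $\Th_{\forall\exists^n}(G)$ be the part of $\Th_{\forall\exists}(G)$ made of the sentences with at most $n$ existential quantifiers.

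\begin{te}\label{main}
Let $\Gamma$ be a hyperbolic group and let $G$ be a finitely generated group. If $\Th_{\forall\exists^1}(\Gamma)=\Th_{\forall\exists^1}(G)$, then $G$ is hyperbolic.
\end{te}

In fact, we determine the whole range of admissible numbers of quantifiers. For $m,n\in\{0,1,2,\ldots,\infty\}$, call two groups \emph{$(m,n)$-equivalent} if they satisfy the same sentences (\ref{forme}) with at most $m$ universal and at most $n$ existential quantifiers.

\begin{te}\label{range}
Among finitely generated groups, hyperbolicity is preserved under $(m,n)$-equivalence if and only if $m=\infty$ and $n\geq 1$.
\end{te}

Theorem \ref{andre} can be strengthened in a second way. From the single inclusion $\Th_{\forall\exists}(\Gamma)\subset\Th_{\forall\exists}(G)$, André deduces that $G$ embeds into a hyperbolic group, and that $G$ is hyperbolic provided all finitely generated subgroups of $\Gamma$ are. We remove this proviso, and we bound the number of existential quantifiers.

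\begin{te}\label{onesided}
Let $\Gamma$ be a hyperbolic group generated by $d\geq 1$ elements, and let $G$ be a finitely generated group. If $\Th_{\forall\exists^d}(\Gamma)\subset\Th_{\forall\exists^d}(G)$, then $G$ is hyperbolic.
\end{te}

The opposite inclusion does not suffice, even with arbitrarily many quantifiers (Proposition \ref{ex1}).

André also proved the analogue of Theorem \ref{andre} for hyperbolic groups that are cubulable, that is, that act properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. Both improvements carry over.

\begin{te}\label{cube}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{onesided}, if $\Gamma$ is cubulable then so is $G$.
\end{te}

\subsection*{Some remarks}
The hypothesis of Theorem \ref{main} is strictly weaker than that of Theorem \ref{andre}, already for $\Gamma=F_2$. For example, the group
\[\langle a,b,x_1,y_1,x_2,y_2\mid a^2b^3=[x_1,y_1][x_2,y_2]\rangle\ast F_2\]
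has the same $\forall\exists^1$-theory as $F_2$, but not the same $\forall\exists$-theory. Proposition \ref{ex2} gives such an example for each number of existential quantifiers. These groups are not hyperbolic towers, so the description of $G$ that underlies Theorem \ref{andre} fails in our setting.

Apart from one sentence that rules out $\Z^2$, the proof of Theorem \ref{main} uses the existential quantifier only to say that two tuples are conjugate. This leads to a purely algebraic statement. Say that $G$ is \emph{conjugacy-discriminated} by $H$ if, for any finitely many pairs of non-conjugate finite tuples of $G$, some homomorphism $G\to H$ keeps each pair non-conjugate.

\begin{te}\label{algebraic}
Let $\Gamma$ be a hyperbolic group and let $G$ be a finitely generated group. If each of them is conjugacy-discriminated by the other, then $G$ is hyperbolic relative to finitely generated virtually abelian subgroups.
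\end{te}

Without finite generation, the conclusion of Theorems \ref{main} and \ref{onesided} survives in the following form: a countable group $G$ that satisfies one of the two hypotheses and does not contain $\Z^2$ is a direct limit of hyperbolic groups (Corollary \ref{countable}). We were not able to decide whether the two theorems can be merged.

\begin{qu}
In Theorem \ref{onesided}, can $d$ be replaced by a number independent of $\Gamma$?
\end{qu}

\subsection*{Strategy of proof}
Assume that $\Th_{\forall\exists^1}(\Gamma)=\Th_{\forall\exists^1}(G)$. There are elementary extensions $M$ of $\Gamma$ and $N$ of $G$, and embeddings $f:N\to M$ and $f':M\to N$ that keep non-conjugate tuples non-conjugate. Put $e=f\circ f'$.

Consider first a finitely generated subgroup $V$ of $G$ that has only finitely many embeddings into $M$ up to conjugacy, all of them conjugate into $\Gamma$. Composition with $e$ is injective on this finite set of classes, so it is a permutation. It follows that the inclusion of $V$ into $N$ factors, up to conjugacy, through $f'_{\vert\Gamma}$. Since $N$ is an elementary extension of $G$, the inclusion of $V$ into $G$ factors through $\Gamma$.

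In Section \ref{sec3} we show that repeated splittings over virtually abelian groups cut $G$ into pieces that are periodic under $e$ in the same way, or are virtually abelian, virtually free or virtually surface groups. In Section \ref{sec4} we glue the factorizations of the pieces. The outcome is a factorization of the identity of $G$ through a hyperbolic group, of which $G$ is thus a retract.

\subsection*{Earlier work}
Our main tool is the shortening argument of Sela, in the form given by Reinfeldt and Weidmann \cite{RW19}. The idea of expressing it in first-order logic, by recording homomorphisms up to conjugacy on rigid vertex groups, comes from Sela and Perin \cite{Per11} and is central in \cite{And20}. A periodicity argument for one-ended factors appears in the proof of \cite[Proposition 6.8]{And20}. Discriminating sequences that preserve non-conjugacy of finite subgroups occur in André's work on virtually free groups \cite{And19}.

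When $e$ is the identity and $\Gamma$ is torsion-free, the decomposition of Section \ref{sec3} is close to known descriptions of $\Gamma$-limit groups \cite{Sel09,KM12,GW18}. Our use of the combination theorem follows the proofs by Dahmani \cite{Dah03} and Alibegović \cite{Ali05} that limit groups are relatively hyperbolic.

\section{Preliminaries}

We write $\iota_g$ for the conjugation $x\mapsto gxg^{-1}$, and $[x,y]=xyx^{-1}y^{-1}$. For homomorphisms $h,h':V\to H$, the notation $h\sim h'$ means that $h'=\iota_g\circ h$ for some $g\in H$. Two finite tuples are conjugate if a single element conjugates one to the other. All graphs of groups are finite. We use freely the fact that, when a finitely generated group splits over finitely generated edge groups, the vertex groups are finitely generated.

\subsection{Sentences and ultrapowers}

Fix a non-principal ultrafilter on $\mathbb N$. The ultrapower of a group $H$ is denoted by $H^*$, and $H$ is identified with the diagonal subgroup of $H^*$, which is an elementary subgroup. A homomorphism $f:G\to H$ extends to a homomorphism $f^*:G^*\to H^*$.

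\begin{de}
A subgroup $G$ of $H$ is \emph{$n$-closed} if every quantifier-free formula in $n$ variables, with parameters in $G$, that has a solution in $H$ has one in $G$. An embedding is $n$-closed if its image is.

A homomorphism $f:G\to H$ \emph{reflects conjugacy} if any two finite tuples of $G$ whose images are conjugate in $H$ are conjugate in $G$.
\end{de}

A $1$-closed embedding reflects conjugacy. If $f$ reflects conjugacy, then $f$ is injective, $f^*$ reflects conjugacy, and $f\circ h\sim f\circ h'$ implies $h\sim h'$ for homomorphisms $h,h'$ defined on a finitely generated group.

\begin{lemme}\label{closed}
Let $G$ be a countable group, let $H$ be a group and let $n\geq1$. Then $\Th_{\forall\exists^n}(H)\subset\Th_{\forall\exists^n}(G)$ if and only if there is an $n$-closed embedding $G\to H^*$.
\end{lemme}

\begin{proof}
Sentences (\ref{forme}) with $n$ existential quantifiers pass to ultrapowers and to $n$-closed subgroups. This gives one implication.

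Conversely, write $G=\{g_1,g_2,\ldots\}$. Let $\theta_1,\theta_2,\ldots$ be the formulas
\[\forall y_1\ldots\forall y_n\ \varphi(x_1,\ldots,x_m,y_1,\ldots,y_n),\]
with $m$ arbitrary and $\varphi$ quantifier-free, that hold in $G$ for $x_i=g_i$. The conjunction $\theta_1\wedge\cdots\wedge\theta_k$ is equivalent to a formula of the same shape. It has a solution in $H$, since otherwise the universal closure of its negation would be a sentence of $\Th_{\forall\exists^n}(H)$ false in $G$.

Choosing a solution for each $k$, we obtain a map $G\to H^*$ under which every $\theta_k$ holds. It is an embedding because the $\theta_k$ include the multiplication table of $G$ and the inequalities between its elements. It is $n$-closed because the $\theta_k$ record every formula in $n$ variables that has no solution in $G$.
\end{proof}

\subsection{$\Gamma$-limit groups}

From now until the end of Section \ref{sec5}, $\Gamma$ is a hyperbolic group. A \emph{$\Gamma$-limit group} is a finitely generated group that satisfies the universal sentences true in $\Gamma$. By the first item below, this agrees with the usual definition \cite[Proposition 2.1]{And20}. Finitely generated subgroups of elementary extensions of $\Gamma$ are $\Gamma$-limit groups.

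\begin{te}[\cite{Sel09,RW19}; see {\cite[Section 2.2]{And20}}]\label{limit}
The following hold.
\begin{enumerate}
\item Every system of equations in finitely many variables is equivalent, over $\Gamma$, to a finite subsystem.
\item There is no infinite sequence $L_1\to L_2\to\cdots$ of non-injective epimorphisms between $\Gamma$-limit groups.
\item Abelian subgroups of $\Gamma$-limit groups are finitely generated.
\end{enumerate}
\end{te}

The next statement is a consequence of the $K$-CSA property of Guirardel and Levitt, which holds in hyperbolic groups and is expressed by universal sentences.

\begin{prop}[{\cite[Section 9]{GL17}; see \cite[Section 2.3]{And20}}]\label{csa}
Let $G$ be a group satisfying the universal sentences true in $\Gamma$. The finite subgroups of $G$ have bounded order. Every infinite finitely generated virtually abelian subgroup $E$ lies in a unique maximal virtually abelian subgroup $A_G(E)$. Moreover, if $A_G(E)\cap gA_G(E)g^{-1}$ is infinite, then $g\in A_G(E)$.
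\end{prop}

\subsection{Abelian subgroups}

The following lemma is a variant of \cite[Corollary 2.17]{And20} with one existential quantifier.

\begin{lemme}\label{Z2}
A finitely generated group $G$ with $\Th_{\forall\exists^1}(\Gamma)\subset\Th_{\forall\exists^1}(G)$ does not contain $\Z^2$.
\end{lemme}

\begin{proof}
Let $q\geq1$ be a common multiple of the orders of the torsion elements of $\Gamma$. If $x,y\in\Gamma$ commute, then $\langle x,y\rangle$ is cyclic modulo its torsion subgroup, so one of $x,y,xy$ is a square modulo torsion. Hence $\Gamma$, and therefore $G$, satisfies
\[\forall x\,\forall y\,\exists z\ \Big([x,y]=1\Rightarrow\big([x,z]=[y,z]=1\ \wedge\ z^{2q}\in\{x^q,y^q,(xy)^q\}\big)\Big).\]

Suppose that $x,y\in G$ generate a copy of $\Z^2$, and let $z$ be given by this sentence. After a change of basis of $\langle x,y\rangle$, which does not affect $\langle x^q,y^q\rangle$, we have $z^{2q}=x^q$. Then $\langle z,y\rangle\simeq\Z^2$, and $\langle x^q,y^q\rangle$ has index $2$ in $\langle z^q,y^q\rangle$. Repeating the argument with $(z,y)$, and so on, we get a strictly increasing sequence of abelian subgroups of the $\Gamma$-limit group $G$. Their union contradicts Theorem \ref{limit}(3).
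\end{proof}

\subsection{The JSJ splitting and the shortening argument}

Call a finitely generated group \emph{basic} if it is virtually abelian, virtually free, or virtually a closed surface group. Finitely generated subgroups of basic groups are basic, and a basic group has finitely many conjugacy classes of finite subgroups.

We need only the following properties of the virtually abelian JSJ splitting and of the modular group constructed in \cite{RW19}. The finiteness assertion (3) is also recorded in \cite[Theorems 2.2 and 2.5]{And20}.

\begin{te}[Sela, Reinfeldt--Weidmann]\label{short}
Let $L$ be a one-ended $\Gamma$-limit group. There are a splitting $\Delta_L$ of $L$ over virtually abelian groups (possibly reduced to a point), some of whose vertex groups are called rigid, and a subgroup $\Mod(L)$ of $\mathrm{Aut}(L)$, with the following properties.
\begin{enumerate}
\item The non-rigid vertex groups are virtually abelian or finite-by-(2-orbifold group). In particular, they are basic.
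\item Each element of $\Mod(L)$ maps every vertex group onto a conjugate of itself, and restricts to a conjugation on every rigid vertex group.
\item There are finite sets $X\subset L\setminus\{1\}$ and $\Phi_0\subset\mathrm{Hom}(L,\Gamma)$ such that, for every $h:L\to\Gamma$, there is $\sigma\in\Mod(L)$ for which $h\circ\sigma$ kills an element of $X$ or is conjugate to an element of $\Phi_0$.
\end{enumerate}
\end{te}

\begin{co}\label{shortM}
Let $L$ be a one-ended $\Gamma$-limit group, let $C_1,\ldots,C_r$ be finite subgroups of $L$, and let $M$ be an elementary extension of $\Gamma$. There is a finite set $\Phi\subset\mathrm{Hom}(L,\Gamma)$ such that, for every $h:L\to M$, some $h':L\to M$ satisfies both conditions below:
\begin{itemize}
\item $h'_{\vert V}\sim h_{\vert V}$ whenever $V$ is a rigid vertex group of $\Delta_L$ or one of the $C_i$;
\item $h'$ is non-injective or belongs to $\Phi$.
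\end{itemize}
\end{co}

\begin{proof}
The group $\Mod(L)$ acts on the conjugacy classes of homomorphisms $C_i\to L$, and the class of the inclusion has a finite orbit. Indeed, $C_i$ is conjugate into a vertex group $W$ of $\Delta_L$. If $W$ is rigid, the class is fixed. Otherwise the orbit consists of classes of homomorphisms into the basic group $W$, and there are finitely many of those.

Let $\Mod_0$ be the finite index subgroup of $\Mod(L)$ that fixes these $r$ classes, and write $\Mod(L)=\Mod_0\cdot\Theta$ with $\Theta$ finite. Put
\[X'=\bigcup_{\tau\in\Theta}\tau(X),\qquad \Phi=\{\phi\circ\tau^{-1}\mid\phi\in\Phi_0,\ \tau\in\Theta\}.\]
Given $h:L\to\Gamma$, write the automorphism given by Theorem \ref{short}(3) as $\sigma=\sigma_0\circ\tau$. Then $h\circ\sigma_0$ kills an element of $X'$ or is conjugate to an element of $\Phi$. This proves the corollary for $M=\Gamma$, with ``non-injective'' strengthened to ``kills an element of $X'$''.

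By Theorem \ref{limit}(1), the relations of $L$ on a finite generating set are equivalent over $\Gamma$ to finitely many of them. The same finite system then defines $\mathrm{Hom}(L,M)$. Since the groups $V$ are finitely generated and $X'$ and $\Phi$ are finite, the strengthened statement is a first-order sentence with parameters in $\Gamma$. So it holds in $M$.
\end{proof}

\subsection{Relatively hyperbolic groups}\label{relhyp}

Let $\mathcal R$ be the class of finitely generated groups that are hyperbolic relative to a finite family of infinite, finitely generated, virtually abelian subgroups. The family may be empty, or consist of the whole group. Thus $\mathcal R$ contains the hyperbolic groups and the basic groups. We shall use the following standard facts about a group $\Omega\in\mathcal R$.

\begin{itemize}
\item[(R1)] Every infinite virtually abelian subgroup $E$ lies in a unique maximal one, $A_\Omega(E)$. Either $A_\Omega(E)$ is conjugate to a peripheral subgroup, or it is two-ended and can be added to the peripheral family \cite{Osi06b}.
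\item[(R2)] If $\Omega$ does not contain $\Z^2$, then $\Omega$ is hyperbolic \cite[Corollary 2.41]{Osi06a}.
\item[(R3)] A retract of $\Omega$ is undistorted, and so belongs to $\mathcal R$ \cite[Theorem 1.8]{DS05}.
\item[(R4)] The class $\mathcal R$ is stable under the following operations \cite[Theorem 0.1]{Dah03}:
\begin{enumerate}
\item[(a)] amalgams and HNN extensions over finite groups;
\item[(b)] amalgams $\Omega\ast_PP'$, where $P$ is peripheral and $P'\supset P$ is finitely generated and virtually abelian;
\item[(c)] amalgams over a subgroup that is peripheral in both factors;
\item[(d)] HNN extensions identifying two distinct members of the peripheral family.
\end{enumerate}
The new peripheral family consists of the old peripheral subgroups, except that $P'$ replaces $P$ in (b), and that the two identified subgroups count once in (c) and (d).
\end{itemize}

\section{How to cut a limit group into periodic pieces}\label{sec3}

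In this section, $M$ is an elementary extension of $\Gamma$, and $e:M\to M$ is an endomorphism that reflects conjugacy.

\subsection{Definitions}

\begin{de}
A finitely generated subgroup $V$ of $M$ is a \emph{periodic piece} if
\begin{enumerate}
\item $e^k_{\vert V}$ is the restriction of a conjugation of $M$, for some $k\geq1$;
\item $e^j(V)$ is conjugate into $\Gamma$, for every $j\geq0$.
\end{enumerate}
\end{de}

For $e=\mathrm{id}$, the periodic pieces are the finitely generated subgroups of conjugates of $\Gamma$.

\begin{de}
Let $\mathcal D_0$ be the set of subgroups of $M$ that are basic or are periodic pieces. Let $\mathcal D_{i+1}$ be the set of subgroups of $M$ that split, possibly trivially, over finitely generated virtually abelian groups with all vertex groups in $\mathcal D_i$. A subgroup is \emph{decomposable} if it belongs to some $\mathcal D_i$.
\end{de}

Here is the key result.

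\begin{prop}\label{decomp}
Every finitely generated subgroup of $M$ is decomposable.
\end{prop}

We first record two stability properties.

\begin{lemme}\label{stable}
Let $L$ be a finitely generated subgroup of $M$.
\begin{enumerate}
\item If $L$ is conjugate into a decomposable subgroup, then $L$ is decomposable.
\item If $e(L)$ is decomposable, then $L$ is decomposable.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) The set $\mathcal D_0$ is closed under conjugation and under passing to finitely generated subgroups. Assume the same for $\mathcal D_i$. Clearly $\mathcal D_{i+1}$ is closed under conjugation. A finitely generated subgroup of a member of $\mathcal D_{i+1}$ acts cocompactly on a subtree of the corresponding Bass--Serre tree. The edge stabilizers are finitely generated and virtually abelian. The vertex stabilizers are therefore finitely generated, and they lie in $\mathcal D_i$ by the induction hypothesis.

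(2) Splittings and basic subgroups can be pulled back by the isomorphism $e:L\to e(L)$. So it suffices to show that $V$ is a periodic piece whenever $e(V)$ is. Let $\bar v$ be a generating tuple of $V$. For some $k\geq1$, the tuples $e(e^k(\bar v))$ and $e(\bar v)$ are conjugate. As $e$ reflects conjugacy, $e^k(\bar v)$ and $\bar v$ are conjugate, which is the first condition. The second one holds for $j\geq1$ by assumption, and for $j=0$ because $V$ is conjugate to $e^k(V)$.
\end{proof}

\subsection{Proof of Proposition \ref{decomp}}

Suppose that the proposition fails. By Theorem \ref{limit}(2), there is a finitely generated non-decomposable subgroup $L$ of $M$ such that
\begin{equation}\label{minimal}
\text{every non-injective homomorphism } L\to M \text{ has decomposable image.}
\end{equation}

The finite subgroups of $L$ have bounded order. By Linnell's theorem \cite{Lin83}, $L$ has a splitting $\Lambda$ over finite groups whose vertex groups are finite or one-ended. Some vertex group $L_0$ of $\Lambda$ is not decomposable, and it must be one-ended. In the same way, some vertex group $R$ of $\Delta_{L_0}$ is not decomposable, and it must be rigid. We will show that $R$ is a periodic piece, which is a contradiction.

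Let $C_1,\ldots,C_r$ be the images in $L_0$ of the incident edge groups of $\Lambda$, a loop contributing two of them. Apply Corollary \ref{shortM} to $L_0$ and these finite groups. We get a finite set $\Phi$ and, for each $k\geq0$, a homomorphism $h_k:L_0\to M$ that agrees with $e^k$ up to conjugacy on $R$ and on each $C_i$, and that is non-injective or lies in $\Phi$.

\medskip
\textbf{Step 1.} Every $h_k$ belongs to $\Phi$.

Suppose that $h_k$ is non-injective. Consider the family of homomorphisms defined by $h_k$ on $L_0$ and by $e^k$ on the other vertex groups of $\Lambda$. For each edge of $\Lambda$, the two resulting maps from the edge group to $M$ are conjugate. We may conjugate the members of the family one after the other so that they agree along the edges of a maximal subtree, and then send each stable letter to a conjugating element. This defines a homomorphism $p:L\to M$ with $p_{\vert L_0}\sim h_k$.

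The homomorphism $p$ is non-injective, so $p(L)$ is decomposable by (\ref{minimal}). But $p(L)$ contains a conjugate of $e^k(R)$. By Lemma \ref{stable}, first $e^k(R)$ and then $R$ are decomposable, contrary to the choice of $R$.

\medskip
\textbf{Step 2.} $R$ is a periodic piece.

By Step 1, $e^k(R)$ is conjugate into $\Gamma$ for every $k\geq0$. Since $\Phi$ is finite, $h_k=h_\ell$ for some $k<\ell$, and so $e^k_{\vert R}\sim e^\ell_{\vert R}$. As $e^k$ reflects conjugacy, $e^{\ell-k}_{\vert R}$ is conjugate to the inclusion of $R$ into $M$. \qed

\section{Charts}\label{sec4}

In this section, $G$ is any group satisfying the universal sentences true in $\Gamma$.

\subsection{Definitions}

Let $\mathcal R_\Gamma$ be the smallest subclass of $\mathcal R$ that contains $\Gamma$ and the basic groups, and that is stable under the four operations of (R4), for all choices of peripheral families.

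\begin{de}
A \emph{chart} of $G$ is a pair $(\Omega,\rho)$, where $\Omega\in\mathcal R_\Gamma$ and $\rho:\Omega\to G$ is a homomorphism that is injective on every virtually abelian subgroup that is not two-ended.

A finitely generated subgroup $H$ of $G$ \emph{lifts} if there are a chart $(\Omega,\rho)$ and a homomorphism $s:H\to\Omega$ such that $\rho\circ s$ is the inclusion of $H$ into $G$.
\end{de}

A basic subgroup lifts, as it is its own chart. Three observations will be used below.

\begin{itemize}
\item[(C1)] Let $(\Omega,\rho)$ be a chart and let $E<\Omega$ be infinite and virtually abelian. If $\rho$ is injective on $E$, then it is injective on $A_\Omega(E)$. Only the case where $A_\Omega(E)$ is two-ended needs an argument. In that case $E$ has finite index, so $\ker\rho\cap A_\Omega(E)$ is finite, hence trivial.

\item[(C2)] Suppose that $\Omega$ is obtained by one of the operations of (R4), and that $\rho:\Omega\to G$ restricts to a chart on each vertex group. Then $(\Omega,\rho)$ is a chart. Indeed, by (R1), a virtually abelian subgroup of $\Omega$ that is not two-ended is finite or conjugate into a peripheral subgroup. In both cases it is conjugate into a vertex group.

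\item[(C3)] Let $(\Omega,\rho)$ be a chart, and let $P$ be an infinite maximal virtually abelian subgroup of $\Omega$ on which $\rho$ is injective. By (R1) we may assume that $P$ is peripheral. Let $P'<G$ be a finitely generated virtually abelian group containing $\rho(P)$. Form $\Omega\ast_PP'$ by means of $\rho_{\vert P}$, and extend $\rho$ by the identity of $P'$. By (C2) this is a chart, in which $P'$ is peripheral. We say that it is obtained by \emph{enlarging $P$ to $P'$}.
\end{itemize}

\subsection{Gluing charts}

\begin{prop}\label{glue}
Let $H$ be a finitely generated subgroup of $G$ that splits over finitely generated virtually abelian groups. If all the vertex groups lift, then $H$ lifts.
\end{prop}

\begin{proof}
By induction on the number of edges, we may assume that there is only one edge. Let $E$ be its group.

\medskip
\textbf{A. The case of an amalgam.}
Write $H=H_1\ast_EH_2$, and let $s_i:H_i\to\Omega_i$ be a lift to a chart $(\Omega_i,\rho_i)$. If $E$ is finite, take $\Omega=\Omega_1\ast_E\Omega_2$, formed by means of $s_1$ and $s_2$.

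If $E$ is infinite, let $P_i=A_{\Omega_i}(s_i(E))$. By (C1), $\rho_i$ is injective on $P_i$. The groups $\rho_1(P_1)$ and $\rho_2(P_2)$ contain $E$, so they lie in $A_G(E)$ and generate a finitely generated virtually abelian group $P'$. Enlarge $P_i$ to $P'$ in $\Omega_i$, and let $\Omega$ be the amalgam of the two resulting groups over $P'$.

In both cases the maps to $G$ agree on the amalgamated subgroup, and define a chart $(\Omega,\rho)$ by (C2). As maps into $\Omega$, the homomorphisms $s_1$ and $s_2$ agree on $E$, and they define a lift of $H$.

\medskip
\textbf{B. The case of an HNN extension.}
Write $H=H_1\ast_E$ with stable letter $t$, so that $E$ and $tEt^{-1}$ are subgroups of $H_1$. Let $s:H_1\to\Omega_1$ be a lift to a chart $(\Omega_1,\rho)$. It is enough to extend this chart to a chart $(\Omega,\rho)$ containing an element $\tau$ such that
\begin{equation}\label{letter}
\rho(\tau)=t\qquad\text{and}\qquad \tau s(x)\tau^{-1}=s(txt^{-1})\ \text{ for all }x\in E.
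\end{equation}
If $E$ is finite, we use the HNN extension of $\Omega_1$ defined by these relations. Assume that $E$ is infinite, and put
\[P=A_{\Omega_1}(s(E)),\qquad Q=A_{\Omega_1}(s(tEt^{-1})).\]
By (C1), $\rho$ is injective on $P$ and on $Q$.

Suppose first that $P$ and $Q$ are not conjugate. By (R1) we may assume that both are peripheral. The group $P'=\langle\rho(P),t^{-1}\rho(Q)t\rangle$ lies in $A_G(E)$. Enlarge $P$ to $P'$, and then $Q$ to $Q'=tP't^{-1}$. Let $\Omega$ be the HNN extension of the resulting group in which the stable letter $\tau$ induces the isomorphism $\iota_t:P'\to Q'$, and set $\rho(\tau)=t$. This is a chart by (C2), and (\ref{letter}) holds.

Suppose now that $Q=\omega P\omega^{-1}$ with $\omega\in\Omega_1$, and let $z=\rho(\omega)^{-1}t$. We have
\[zEz^{-1}\subset\rho(\omega)^{-1}\rho(Q)\rho(\omega)=\rho(P)\subset A_G(E),\]
so $z\in A_G(E)$ by Proposition \ref{csa}. Let $\Omega$ be obtained by enlarging $P$ to $P'=\langle\rho(P),z\rangle$. Put $\tau=\omega z$, where $z$ is viewed in the subgroup $P'$ of $\Omega$. Then $\rho(\tau)=t$. For $x\in E$, the elements $\tau s(x)\tau^{-1}$ and $s(txt^{-1})$ both lie in $\omega P'\omega^{-1}$ and have the same image under $\rho$. Since $\rho$ is injective on $\omega P'\omega^{-1}$, they are equal.
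\end{proof}

\section{Proofs of the theorems}\label{sec5}

\subsection{How to build charts using first-order logic}

All our positive results follow from the next proposition.

\begin{prop}\label{lift}
Suppose that the hyperbolic group $\Gamma$ is generated by $d\geq1$ elements. Let $G$ be a group that satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] There are homomorphisms $G\to\Gamma^*$ and $\Gamma\to G^*$ that reflect conjugacy.
\item[(B)] There is a $d$-closed embedding $G\to\Gamma^*$.
\end{enumerate}
Then every finitely generated subgroup of $G$ lifts.
\end{prop}

In both cases $G$ embeds into $\Gamma^*$, so Section \ref{sec4} applies to $G$. We begin with a lemma.

\begin{lemme}\label{pull}
Suppose that $G$ is $d$-closed in a group $N$, and let $V<G$ be finitely generated. If the inclusion of $V$ into $N$ can be written as $\rho_0\circ s$, with $s:V\to\Gamma$ and with $\rho_0:\Gamma\to N$ injective, then $V$ lifts.
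\end{lemme}

\begin{proof}
Fix a finite presentation of $\Gamma$ on $d$ generators. Let $c_1,\ldots,c_r$ represent the conjugacy classes of non-trivial torsion elements of $\Gamma$, and let $v_1,\ldots,v_\ell$ generate $V$. The statement ``$\rho$ is a homomorphism defined on $\Gamma$, with $\rho(c_i)\neq1$ and $\rho(s(v_j))=v_j$ for all $i,j$'' is a quantifier-free formula in the images of the $d$ generators, with parameters in $G$. It has the solution $\rho_0$ in $N$, so it has a solution $\rho$ in $G$. A virtually abelian subgroup of $\Gamma$ is finite or two-ended, and $\ker\rho$ is torsion-free. Hence $(\Gamma,\rho)$ is a chart and $s$ is a lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Assume (B), and view $G$ as a subgroup of $M=\Gamma^*$. Take $e=\mathrm{id}$. A periodic piece contained in $G$ is conjugate into $\Gamma$, so it lifts by Lemma \ref{pull}, with $N=M$ and $\rho_0$ a conjugation. Basic subgroups lift too. By Proposition \ref{glue} and induction on $i$, every subgroup of $G$ that lies in $\mathcal D_i$ lifts. We conclude by Proposition \ref{decomp}.

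Now assume (A), and let $f_0:G\to\Gamma^*$ and $f'_0:\Gamma\to G^*$ reflect conjugacy. Define two elementary chains by
\[\Gamma_0=\Gamma,\quad\Gamma_{i+1}=\Gamma_i^*,\qquad G_0=G,\quad G_{i+1}=G_i^*,\]
and let $M=\bigcup\Gamma_i$ and $N=\bigcup G_i$. These are elementary extensions of $\Gamma$ and of $G$. Put $f_{i+1}=f_i^*$. Then $f_i:G_i\to\Gamma_{i+1}$ reflects conjugacy and $f_{i+1}$ extends $f_i$. The union of the $f_i$ is a homomorphism $f:N\to M$ that reflects conjugacy. We define $f':M\to N$ in the same way, and we apply Section \ref{sec3} to $e=f\circ f'$.

For every finitely generated $H<G$, the group $f(H)$ is decomposable, and its splittings can be pulled back by $f$. Using Proposition \ref{glue} as before, we see that it is enough to lift the subgroups $V<G$ for which $f(V)$ is a periodic piece.

Let $V$ be such a subgroup and let $j:V\to N$ be the inclusion. For some $k\geq1$ we have
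\[f\circ j\sim e^k\circ f\circ j=f\circ\big(f'\circ e^{k-1}\circ f\circ j\big).\]
Since $f$ reflects conjugacy, $j\sim f'\circ e^{k-1}\circ f\circ j$. The group $e^{k-1}(f(V))$ is conjugate into $\Gamma$, so $e^{k-1}\circ f\circ j\sim s$ for some $s:V\to\Gamma$. Therefore $j=\iota_g\circ f'_{\vert\Gamma}\circ s$ for some $g\in N$. The map $\iota_g\circ f'_{\vert\Gamma}$ is injective, and $G$ is $d$-closed in its elementary extension $N$. By Lemma \ref{pull}, $V$ lifts.
\end{proof}

\subsection{Hyperbolicity}

\begin{proof}[Proof of Theorems \ref{main} and \ref{onesided}]
By Lemma \ref{closed}, the hypothesis of Theorem \ref{main} implies (A), and that of Theorem \ref{onesided} implies (B). As $G$ is finitely generated, $G$ itself lifts to a chart $(\Omega,\rho)$, so it is isomorphic to a retract of $\Omega$.

By Lemma \ref{Z2}, $G$ does not contain $\Z^2$. Neither does $\Omega$, since $\rho$ would be injective on such a subgroup. By (R2), $\Omega$ is hyperbolic. A retract of a hyperbolic group is quasi-convex, hence hyperbolic.
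\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Enumerate the pairs of non-conjugate tuples of $G$, and choose for each $k$ a homomorphism $G\to\Gamma$ that keeps the first $k$ pairs non-conjugate. These homomorphisms define a map $G\to\Gamma^*$ that reflects conjugacy. By symmetry, (A) holds. So $G$ is isomorphic to a retract of a group of $\mathcal R$, and $G\in\mathcal R$ by (R3).
\end{proof}

\begin{co}\label{countable}
Let $\Gamma$ be a hyperbolic group with $d\geq1$ generators, and let $G$ be a countable group that does not contain $\Z^2$. If $\Th_{\forall\exists^1}(\Gamma)=\Th_{\forall\exists^1}(G)$ or $\Th_{\forall\exists^d}(\Gamma)\subset\Th_{\forall\exists^d}(G)$, then $G$ is the direct limit of a sequence of homomorphisms between hyperbolic groups.
\end{co}

\begin{proof}
As above, all finitely generated subgroups of $G$ lift and all charts are hyperbolic. Choose inductively finitely generated subgroups $H_1<H_2<\cdots$ exhausting $G$, with lifts to charts $(\Omega_i,\rho_i)$ such that $\rho_i(\Omega_i)\subset H_{i+1}$. The direct limit of $H_1\to\Omega_1\to H_2\to\Omega_2\to\cdots$ is $G$.
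\end{proof}

\subsection{Cubulability}

We use three known results. A hyperbolic group is cubulable if and only if it is virtually compact special \cite{Ago13,Wis21}. A hyperbolic group that splits over a quasi-convex subgroup with virtually compact special vertex groups is virtually compact special (\cite[Theorem 13.3]{Wis21}, see also \cite[Theorem 10.2]{Ago13}). Quasi-convex subgroups of cubulable hyperbolic groups are cubulable \cite{Hag08}.

\begin{proof}[Proof of Theorem \ref{cube}]
We have seen that $G$ is isomorphic to a quasi-convex subgroup of a hyperbolic group $\Omega\in\mathcal R_\Gamma$. The groups that occur in the construction of $\Omega$ belong to $\mathcal R$ and embed into $\Omega$, so they are hyperbolic by (R2). The edge groups of the successive amalgams and HNN extensions are therefore virtually cyclic, and hence quasi-convex. The construction starts from copies of $\Gamma$ and from hyperbolic basic groups, all of which are virtually compact special. By induction $\Omega$ is cubulable, and so is $G$.
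\end{proof}

\section{Two families of examples}

We shall use two results of Sela (\cite{Sel06,Sel09}, see also \cite{GLS20}). Let $H$ be a non-abelian torsion-free hyperbolic group.
\begin{itemize}
\item[(S1)] $H$ is an elementary subgroup of $H\ast F$, for every finitely generated free group $F$.
\item[(S2)] Let $T=H\ast_{\Z}S$, where $S$ is the group of an orientable surface of positive genus with one boundary component, amalgamated along its boundary. If there is a retraction $T\to H$ under which $S$ has non-abelian image, then $H$ is an elementary subgroup of $T$.
\end{itemize}

\subsection{The number of universal quantifiers cannot be bounded}

\begin{prop}\label{ex1}
There is a torsion-free hyperbolic group $\Gamma$ with the following property. For every integer $m$, there is a finitely presented non-hyperbolic group $G$ that is $(m,\infty)$-equivalent to $\Gamma$ and satisfies $\Th_{\forall\exists}(G)\subset\Th_{\forall\exists}(\Gamma)$.
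\end{prop}

Theorem \ref{range} follows. Indeed, Theorem \ref{main} covers the case where $m=\infty$ and $n\geq1$, the proposition excludes finite $m$, and the universally equivalent groups $F_2$ and $F_2\ast\Z^2$ exclude $n=0$.

\begin{proof}
Brady \cite{Bra99} constructed a compact non-positively curved cube complex whose fundamental group $\Gamma$ is hyperbolic and has a finitely presented non-hyperbolic subgroup $K_0$. The group $\Gamma$ is torsion-free, and it is residually finite by \cite{Ago13}.

Fix $m$. By \cite{Arz06,KW03}, there is a constant $c$ such that every subgroup of $\Gamma$ generated by at most $m$ elements is free or contains a conjugate of a non-trivial element of length at most $c$. Intersect $K_0$ with a finite index normal subgroup of $\Gamma$ that avoids these finitely many elements. We get a finitely presented non-hyperbolic group $K$ all of whose subgroups of rank at most $m$ are free.

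Let $G=\Gamma\ast K$. It is not hyperbolic, since it retracts onto $K$. We have $\Gamma<G<\Gamma\ast\Z$, so by (S1) the group $\Gamma$ is $n$-closed in $G$ for all $n$. Hence $\Th_{\forall\exists}(G)\subset\Th_{\forall\exists}(\Gamma)$.

It remains to transfer from $\Gamma$ to $G$ the sentences (\ref{forme}) with $m$ universal quantifiers. By (S1), it suffices to show that any $g_1,\ldots,g_m\in G$ lie in a subgroup isomorphic to $\Gamma\ast F$, with $F$ free of finite rank.

Let $v$ be the vertex fixed by $\Gamma$ in the Bass--Serre tree of $\Gamma\ast K$. Let $\mathcal H$ be the set of subgroups that contain the $g_i$ and are generated by $\Gamma$ and at most $m$ other elements. For $H\in\mathcal H$, let $Y_H$ be the convex hull of $H\cdot v$. Choose $H\in\mathcal H$ so that the finite graph $H\backslash Y_H$ has as few vertices as possible. By Kurosh's theorem,
\[H=\Gamma\ast H_1\ast\cdots\ast H_r\ast F,\]
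where $F$ is free and the $H_i$ are non-trivial stabilizers of vertices $v_i\notin H\cdot v$. Killing $\Gamma$ and applying Grushko's theorem, we see that the ranks of $H_1,\ldots,H_r,F$ add up to at most $m$. Each $v_i$ belongs to $Y_H$, as it lies between $v$ and $hv$ for any non-trivial $h\in H_i$.

Suppose that some $v_i$, say $v_1$, is equal to $gv$ with $g\in G$. Then $H_1\subset g\Gamma g^{-1}$, so $H'=\langle H,g\rangle$ is generated by $\Gamma,g,H_2,\ldots,H_r,F$ and belongs to $\mathcal H$. Since $gY_H$ meets $Y_H$, the set $H'\cdot Y_H$ is connected and contains $Y_{H'}$. As $v$ and $v_1$ are in the same $H'$-orbit, this contradicts the choice of $H$.

Hence every $H_i$ is conjugate into $K$. Having rank at most $m$, it is free.
\end{proof}

\subsection{Bounding the number of existential quantifiers weakens the hypothesis}

\begin{prop}\label{ex2}
Let $n\geq1$ and let $g$ be an integer with $2(g-1)>n$. The group
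\[B=\langle a,b,x_1,y_1,\ldots,x_g,y_g\mid a^2b^3=[x_1,y_1]\cdots[x_g,y_g]\rangle\ast F_2\]
satisfies $\Th_{\forall\exists^n}(B)=\Th_{\forall\exists^n}(F_2)$ and $\Th_{\forall\exists}(B)\neq\Th_{\forall\exists}(F_2)$.
\end{prop}

\begin{proof}
Let $A$ be the free group on $a,b$, let $w=a^2b^3$, and let $S_k$ be the group of the orientable surface of genus $k$ with one boundary component. Then $B=(A\ast_{\langle w\rangle}S_g)\ast F_2$, which is torsion-free and hyperbolic \cite{BF92}. Put $u=(ab)^2b$. The pair $\{ab,u\}$ is a basis of $A$, and $w=[a,aba^{-1}]\,u$. Glue a second surface along $u$ to obtain
\[T=B\ast_{\langle u\rangle}S_{g-1}=F\ast_{\langle w\rangle}S_g,\qquad\text{where } F=(A\ast_{\langle u\rangle}S_{g-1})\ast F_2 .\]
The group $F$ is free because $u$ is primitive in $A$. In $F$, the element $w$ is a product of $g$ commutators. So $T$ retracts onto $F$, and the image of $S_g$ is non-abelian because $w\neq1$. By (S1) and (S2), $F_2$ is an elementary subgroup of $T$. As $F_2<B<T$, this gives $\Th_{\forall\exists}(B)\subset\Th_{\forall\exists}(F_2)$.

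\medskip
\textbf{Step 1.} $B$ is $n$-closed in $T$, and hence $\Th_{\forall\exists^n}(F_2)\subset\Th_{\forall\exists^n}(B)$.

Let $H<T$ be generated by $B$ and $n$ other elements. It inherits from $B\ast_{\langle u\rangle}S_{g-1}$ a splitting whose vertex groups are $B$, subgroups of conjugates of $B$, and finitely generated subgroups $Q$ of conjugates of $S_{g-1}$. Each $Q$ corresponds to a cover $\Sigma$ of the surface. Its non-trivial incident edge groups correspond to distinct closed boundary components of $\Sigma$.

If $\Sigma$ were compact, it would have genus at least $g-1$. Killing its boundary, the other vertex groups and the stable letters, we would get an epimorphism $H\to\Z^{2(g-1)}$ trivial on $B$. This is impossible since $2(g-1)>n$.

So $\Sigma$ is not compact, and a compact core of $\Sigma$ has a boundary component besides the closed boundary components of $\Sigma$. Thus $Q$ is the free product of a free group and of suitable conjugates of its non-trivial incident edge groups. It follows that
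\[H=B\ast K_1\ast\cdots\ast K_r\ast F',\]
with $F'$ free and each $K_i$ isomorphic to a subgroup of $B$. Such a group embeds into the free product of $B$ with a finitely generated free group, by a map that is the identity on $B$. By (S1), every quantifier-free formula with parameters in $B$ that has a solution in $H$ has one in $B$.

\medskip
\textbf{Step 2.} $\Th_{\forall\exists}(B)\neq\Th_{\forall\exists}(F_2)$.

By Sela's classification (\cite{Sel06,Sel09}, see \cite{GLS20} and the introduction of \cite{And19}), a torsion-free hyperbolic group with the $\forall\exists$-theory of $F_2$ is elementarily equivalent to $F_2$, and is an extended hyperbolic tower over the trivial group. If such a tower is not free, it involves a surface and has non-zero second homology with coefficients in $\Z/2\Z$. Indeed, either the surface is closed, or it forms a non-trivial cycle together with its image under the retraction of its floor.

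Now $B$ is not free, by Shenitzer's theorem \cite{She55}, because $w$ is primitive neither in $A$ nor in $S_g$. On the other hand, $w$ is non-zero in $H_1(A;\Z/2\Z)$, so the Mayer--Vietoris sequence gives $H_2(B;\Z/2\Z)=0$. Hence $B$ is not such a tower.
\end{proof}

\end{document}
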